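\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\Long}{\mathsf{L}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\TD}{T_{\frac12}}
\newcommand{\TU}{T_{2\frac12}}
\newcommand{\GD}{G_{\frac12}}
\newcommand{\GU}{G_{2\frac12}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\phi}{\varphi}

\title[Separation Axioms via Weighted Graphs]{Complexity of Separation Axioms in Countable Second Countable Spaces via Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, uniform proof of the theorem of DeLapo and Gonzalez that locates six separation axioms for countable second countable spaces in the arithmetic hierarchy. One rule turns a weighted directed graph into a space, and each hardness result comes from a graph described by at most four arrows. The two $\Pi^0_5$ results follow from a single closure computation, and no previously known complete set is needed. Applied to trees, the same rule shows that complete metrizability is $\Pi^1_1$-complete.
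\end{abstract}

\maketitle

\section{Introduction}

An index set calculation determines how many quantifiers are needed to express a property of computable structures. The upper bound usually comes from writing out a definition. The work lies in the lower bound, where an arbitrary formula of that complexity must be coded into a structure. This article is about how to do that coding for the separation axioms of general topology.

The setting is that of countable second countable (CSC) spaces, which Dorais \cite{D11} used to study compactness in reverse mathematics. Later reverse mathematical work on these spaces treats order topologies \cite{S20}, the Ginsburg--Sands theorem \cite{BDDSV24} and regularity \cite{G24}. De Brecht, Kihara and Selivanov \cite{dBKS24} studied index sets of separation axioms for effective quasi-Polish spaces. There a point is an infinite object, and the natural upper bounds are $\Pi^1_1$. In a CSC space a point is a number, and the bounds are arithmetic.

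\begin{definition}
A \textbf{CSC space} consists of a countable set $X$, a sequence $(U_i)_{i\in\omega}$ of sets covering $X$, and a function $k$ such that $x\in U_{k(i,j,x)}\subseteq U_i\cap U_j$ whenever $x\in U_i\cap U_j$. It carries the topology with base $(U_i)_{i\in\omega}$.
\end{definition}

DeLapo and Gonzalez found the exact complexity of each separation axiom, even among the spaces that satisfy the preceding axiom. The terminology is recalled in Section~\ref{sec:defs}.

\begin{theorem}[{\cite{DG25}}]\label{thm:main}
For computable CSC spaces:
\begin{enumerate}
\item $T_0$ is $\Pi^0_2$-complete within the class of all CSC spaces.
\item $\TD$ is $\Pi^0_4$-complete within $T_0$.
\item $T_1$ is $\Pi^0_2$-complete within $\TD$.
\item $T_2$ is $\Pi^0_3$-complete within $T_1$.
\item $\TU$ is $\Pi^0_5$-complete within $T_2$.
\item $T_3$, equivalently metrizability, is $\Pi^0_5$-complete within $\TU$.
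\end{enumerate}
\end{theorem}

Their proof, the only earlier one we know, designs a separate subbase for each axiom. It starts from the completeness of $\mathrm{Tot}$, $\mathrm{CoInf}$ and $\mathrm{Cof}$, and from a normal form for $\Sigma^0_4$ sets. Items (5) and (6) take most of the effort. Each is built in three layers and then checked by cases on pairs of points.

We prove the theorem with three simplifications. First, every space is obtained from a weighted graph by the same rule. This supplies the base and the function $k$ once and for all, and it lets us read open and closed points off the arrows. Second, we use the quantifier ``for arbitrarily long strings'', whose normal form has a two-line proof. It replaces all of the complete sets above. Third, items (5) and (6), including the ambient separation axioms, are deduced together from one formula for closures.

Several ingredients are borrowed. The upper bounds and the use of a disjoint sum for the outermost quantifier are as in \cite{DG25}. Our space for item (2) is a variant of the one used there. Our spaces for items (5) and (6) have the same shape as theirs, a row of convergent sequences with one or two points at infinity. That shape is familiar from the classical example of a noncompact minimal Hausdorff space, which goes back to Urysohn \cite{U25}; see \cite{BPS71}. Generating a topology from a decreasing sequence of preorders, as our graphs do, is standard in the theory of non-archimedean quasi-metrics \cite{FL82}. Our normal form is an easier relative of the one for ``there are infinitely many'' due to Kreisel, Shoenfield and Wang \cite{KSW60}.

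The graph rule also gives the second theorem of DeLapo and Gonzalez.

\begin{theorem}[{\cite{DG25}}]\label{thm:polish}
Complete metrizability is $\Pi^1_1$-complete within the metrizable CSC spaces.
\end{theorem}

\noindent Their argument passes through order topologies, the strong Choquet game and the Harrison ordering; see \cite[Corollary 12.10]{G24} for a related result in reverse mathematics. We code a tree directly, as is customary in descriptive set theory. We do not revisit their results on Cantor--Bendixson rank or homeomorphism.

Two sections follow this introduction. Section~\ref{sec:sep} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:trees} proves Theorem~\ref{thm:polish}.

\section{Separation Principles and Weighted Graphs}\label{sec:sep}

This section has three parts. The first fixes terminology, records the upper bounds and defines six graphs. The second verifies the graphs for $T_0$, $T_1$ and $T_2$. The third verifies those for the three axioms that lie above $\Pi^0_3$.

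\subsection{Definitions and the general construction}\label{sec:defs}

An \textbf{index} of a CSC space on $\omega$ is a pair of total programs, one deciding $x\in U_i$ and one computing $k$. We use the relative notion of completeness from \cite{CK06}.

\begin{definition}
Let $A\subseteq C$ be classes of CSC spaces, identified with their sets of indices. Then $A$ is \textbf{$\Gamma$ within} $C$ if it is the intersection of $C$ with a $\Gamma$ set. It is \textbf{$\Gamma$-hard within} $C$ if each $B\in\Gamma$ equals $f^{-1}(A)$ for some computable $f:\omega\to C$. It is \textbf{$\Gamma$-complete within} $C$ if both conditions hold.
\end{definition}

As in \cite{DG25}, a space is $\TD$ (also called $T_D$) if each point $x$ is isolated in $\cl{\{x\}}$. This condition is automatic at $x$ when $\{x\}$ is open or closed. A space is $\TU$ if distinct points have neighborhoods with disjoint closures. It is $T_3$ if it is $T_1$ and each neighborhood of a point contains a closed neighborhood of that point. By Urysohn's metrization theorem, a second countable space is $T_3$ if and only if it is metrizable.

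\begin{proposition}\label{prop:upper}
The upper bounds in Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
On indices of CSC spaces, $x\in U_i$ can be written in both $\Sigma^0_1$ and $\Pi^0_1$ form. So $y\in\cl{\{x\}}$, which says $\forall i\,(y\in U_i\to x\in U_i)$, is $\Pi^0_1$. Likewise $z\in\cl{U_j}$, which says $\forall i\,(z\in U_i\to\exists y\ y\in U_i\cap U_j)$, is $\Pi^0_2$. It remains to count quantifiers in the definitions:
\begin{align*}
T_0&:\ \forall x\ne y\ \big(x\notin\cl{\{y\}}\lor y\notin\cl{\{x\}}\big) &&\Pi^0_2\\
\TD&:\ \forall x\,\exists i\ \big(x\in U_i\land\forall y\in U_i\,(y=x\lor y\notin\cl{\{x\}})\big) &&\Pi^0_4\\
T_1&:\ \forall x\ne y\ \big(y\notin\cl{\{x\}}\big) &&\Pi^0_2\\
T_2&:\ \forall x\ne y\ \exists i,j\ \big(x\in U_i\land y\in U_j\land\forall z\,(z\notin U_i\lor z\notin U_j)\big) &&\Pi^0_3\\
\TU&:\ \forall x\ne y\ \exists i,j\ \big(x\in U_i\land y\in U_j\land\forall z\,(z\notin\cl{U_i}\lor z\notin\cl{U_j})\big) &&\Pi^0_5\\
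T_3&:\ T_1\land\forall i\,\forall x\in U_i\,\exists j\ \big(x\in U_j\land\forall z\,(z\in U_i\lor z\notin\cl{U_j})\big) &&\Pi^0_5.\qedhere
\end{align*}
\end{proof}

All of the lower bounds use the following spaces.

\begin{definition}
A \textbf{weighted graph} is a countable directed graph in which each edge has a weight in $\omega\cup\{\infty\}$. For a vertex $x$ and $r\in\omega$, let $N_r(x)$ consist of $x$ and all vertices reachable from $x$ along edges of weight at least $r$.
\end{definition}

\begin{lemma}\label{lem:graph}
The sets $N_r(x)$ are a base for a topology on the vertices, in which $N_0(x)\supseteq N_1(x)\supseteq\cdots$ is a neighborhood base at $x$. If the weights of the edges leaving $x$ have a finite bound, then $\{x\}$ is open. If the weights of the edges entering $x$ have a finite bound, then $\{x\}$ is closed.
\end{lemma}

\begin{proof}
Concatenating paths shows that
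\begin{equation}\label{eq:k}
z\in N_r(x)\cap N_s(y)\quad\Longrightarrow\quad z\in N_{\max(r,s)}(z)\subseteq N_r(x)\cap N_s(y),
\end{equation}
which gives the first assertion. If all edges leaving $x$ have weight less than $r$, then $N_r(x)=\{x\}$. If all edges entering $x$ have weight less than $r$, then $x\notin N_r(y)$ for every $y\ne x$.
\end{proof}

We identify a weighted graph with this space. Suppose that its vertex set is infinite and decidable, so that we may take it to be $\omega$. Put $U_{\langle x,r\rangle}=N_r(x)$. Then \eqref{eq:k} defines a computable $k$ that does not depend on the edges. Hence any program deciding $y\in N_r(x)$ effectively yields an index of the space.

The weights will come from a normal form. The letters $\sigma,\tau$ range over $\omega^{<\omega}$, and $\Long\sigma\,\psi(\sigma)$ means that $\psi(\sigma)$ holds for strings $\sigma$ of arbitrarily large length $|\sigma|$. Numerical parameters are suppressed, and all decidability statements are uniform in them. We read $\Pi^0_0$ as ``decidable''.

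\begin{lemma}\label{lem:normal}
A $\Pi^0_1$ relation can be written as $t=\infty$, where $t\in\omega\cup\{\infty\}$ and the relation $t\ge r$ is decidable. A $\Pi^0_{n+2}$ relation can be written as $\Long\sigma\,\psi(\sigma)$, where $\psi$ is $\Pi^0_n$.
\end{lemma}

\begin{proof}
Given $\forall s\,\theta(s)$ with $\theta$ decidable, let $t$ be the least $s$ at which $\theta$ fails, or $\infty$ if there is none. Given $\forall i\,\exists j\,\theta(i,j)$ with $\theta\in\Pi^0_n$, let $\psi(\sigma)$ be $\forall i<|\sigma|\ \theta(i,\sigma(i))$. Some string of length $r$ satisfies $\psi$ exactly when $\forall i<r\,\exists j\,\theta(i,j)$.
\end{proof}

Now let $B$ be a $\Pi^0_n$ set with $2\le n\le5$, and write
\[e\notin B\iff\exists m\ \phi(e,m),\qquad\phi\in\Pi^0_{n-1}.\]
One or two applications of Lemma~\ref{lem:normal} put $\phi$ in the form shown below, with $R$ decidable. For each pair $(e,m)$, the last column defines a weighted graph.
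\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|c|l|l}
 & n & \text{form of }\phi & \text{edges, labeled by their weights}\\ \hline
G_0 & 2 & t=\infty & p\xrightarrow{\ t\ }q\xrightarrow{\ t\ }p\\
G_1 & 2 & t=\infty & q\xrightarrow{\ t\ }p\\
G_2 & 3 & \Long\sigma\,R(\sigma) & p\xrightarrow{|\sigma|}b_\sigma\xleftarrow{|\sigma|}q\quad\text{if }R(\sigma)\\
\GD & 4 & \Long\sigma\ t(\sigma)=\infty & p\xrightarrow{|\sigma|}a_\sigma\xrightarrow{t(\sigma)}p\\
G_3 & 5 & \Long\sigma\,\Long\tau\,R(\sigma,\tau) & p\xrightarrow{|\sigma|}b_{\sigma,\tau}\xleftarrow{|\tau|}a_\sigma\quad\text{if }R(\sigma,\tau)\\
\GU & 5 & \Long\sigma\,\Long\tau\,R(\sigma,\tau) & p\xrightarrow{|\sigma|}b_{\sigma,\tau}\xleftarrow{|\tau|}a_\sigma\xrightarrow{|\tau|}c_{\sigma,\tau}\xleftarrow{|\sigma|}q\quad\text{if }R(\sigma,\tau)
\end{array}
\]
The vertices of a graph are the symbols in its row, for all strings $\sigma,\tau$. Only the edges depend on $(e,m)$. A path without repeated vertices has at most one edge, except for the paths $a_\sigma\to p\to a_{\sigma'}$ in $\GD$. So $y\in N_r(x)$ is decidable, uniformly in $(e,m)$.

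Fix a row $G_i$, and let $X_e$ be the disjoint union of its graphs over all $m\in\omega$. The vertex set of $X_e$ is infinite and decidable, so we can compute an index of $X_e$ from $e$. As a space, $X_e$ is the topological sum of these graphs. Since summands are clopen, a sum satisfies one of our six axioms exactly when all of its summands do. Therefore $T_i$ is $\Pi^0_n$-hard within one of our classes $C$ as soon as we check the following:
\begin{equation}\label{eq:goal}
\text{$G_i$ always belongs to $C$, and $G_i$ is $T_i$ if and only if $\phi$ is false.}\tag{$*$}
\end{equation}
By Proposition~\ref{prop:upper}, this purely topological statement is all that remains to be proved for each item of Theorem~\ref{thm:main}.

\subsection{Index sets for $T_0$, $T_1$ and $T_2$}

The first two graphs have only two points.

\begin{theorem}
$T_0$ is $\Pi^0_2$-complete within the CSC spaces, and $T_1$ is $\Pi^0_2$-complete within $\TD$.
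\end{theorem}

\begin{proof}
If $t<\infty$, then $G_0$ and $G_1$ are discrete. If $t=\infty$, then $G_0$ is indiscrete and so is not $T_0$. In that case the open sets of $G_1$ are $\emptyset$, $\{p\}$ and $\{p,q\}$. Thus $G_1$ is not $T_1$, but it is $\TD$, because $\{p\}$ is open and $\{q\}$ is closed.
\end{proof}

In each of $G_2$, $G_3$ and $\GU$, all weights are finite and at most two edges enter any vertex. By Lemma~\ref{lem:graph}, these three spaces are always $T_1$.

\begin{theorem}
$T_2$ is $\Pi^0_3$-complete within $T_1$.
\end{theorem}

\begin{proof}
If $\phi$ is false, the weights in $G_2$ have a finite bound, so $G_2$ is discrete. If $\phi$ is true, then for each $r$ there is a $\sigma$ with $|\sigma|\ge r$ and $R(\sigma)$. Then $b_\sigma\in N_r(p)\cap N_r(q)$, so $G_2$ is not $T_2$.
\end{proof}

\subsection{The axioms $T_3$, $\TU$ and $\TD$}

We treat the two $\Pi^0_5$ axioms at the same time.

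\begin{theorem}
$T_3$ is $\Pi^0_5$-complete within $\TU$, and $\TU$ is $\Pi^0_5$-complete within $T_2$.
\end{theorem}

\begin{proof}
Work in either $G_3$ or $\GU$. Call $p$ and $q$ \emph{poles}, and call the $b_{\sigma,\tau}$ and $c_{\sigma,\tau}$ \emph{leaves}. Say that $\sigma$ is \emph{active} if $\Long\tau\,R(\sigma,\tau)$. Thus $\phi$ says that there are arbitrarily long active strings.

\begin{claim}\label{claim:closure}
If $x$ is not a pole, then $N_r(x)$ is closed. If $x$ is a pole, then
\[\cl{N_r(x)}=N_r(x)\cup\{a_\sigma:\sigma\text{ is active and }|\sigma|\ge r\}.\]
\end{claim}

\begin{proof}
Each leaf is a clopen point by Lemma~\ref{lem:graph}. So we need only decide when $z\in\cl{N_r(x)}$ for distinct non-leaves $x$ and $z$. The sets $N_0(x)$ and $N_0(z)$ are disjoint unless one of $x,z$ is a pole $u$ and the other is some $a_\sigma$. For such a pair, the table gives
\[N_r(u)\cap N_s(a_\sigma)\ne\emptyset\iff|\sigma|\ge r\text{ and }R(\sigma,\tau)\text{ for some $\tau$ with }|\tau|\ge s.\]
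Taking $r=|\sigma|+1$ shows that $u\notin\cl{N_s(a_\sigma)}$ for every $s$. Fixing $r$ and letting $s$ vary shows that $a_\sigma\in\cl{N_r(u)}$ exactly when $|\sigma|\ge r$ and $\sigma$ is active.
\end{proof}

If $x$ is not a pole and $y\ne x$, then some $N_r(x)$ omits $y$, since the space is $T_1$. By the claim, this set and its complement are disjoint clopen neighborhoods of $x$ and $y$. As $G_3$ has only one pole, it is always $\TU$. In $\GU$ the two poles have the disjoint neighborhoods $N_0(p)$ and $N_0(q)$, so $\GU$ is always $T_2$.

Suppose that $\phi$ is false. Once $r$ exceeds the length of every active string, all of the sets $N_r(x)$ are closed. So both spaces are $T_3$, and hence $\TU$.

Suppose that $\phi$ is true. Given $r$, choose an active $\sigma$ with $|\sigma|\ge r$. In $G_3$ we have $a_\sigma\in\cl{N_r(p)}\setminus N_0(p)$, and in $\GU$ we have $a_\sigma\in\cl{N_r(p)}\cap\cl{N_r(q)}$. Since $r$ was arbitrary, $G_3$ is not $T_3$ and $\GU$ is not $\TU$.
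\end{proof}

One row of the table is left.

\begin{theorem}
$\TD$ is $\Pi^0_4$-complete within $T_0$.
\end{theorem}

\begin{proof}
In $\GD$, the only edge entering $a_\sigma$ has finite weight, so every point other than $p$ is closed. Hence $\GD$ is $T_0$, and the $\TD$ condition can fail only at $p$. We have
\[\cl{\{p\}}=\{p\}\cup\{a_\sigma:t(\sigma)=\infty\},\qquad N_r(p)=\{p\}\cup\{a_\sigma:|\sigma|\ge r\}.\]
So $p$ is isolated in its closure exactly when the strings with $t(\sigma)=\infty$ have bounded length, that is, when $\phi$ is false.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Trees as CSC Spaces}\label{sec:trees}

A space is \textbf{scattered} if each nonempty subspace has an isolated point. The next lemma is classical, and we include a proof for completeness. It uses the Baire category theorem and the fact that a $G_\delta$ subspace of a complete metric space is completely metrizable \cite[Theorems 8.4 and 3.11]{K95}.

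\begin{lemma}\label{lem:scattered}
A countable metrizable space $X$ is completely metrizable if and only if it is scattered.
\end{lemma}

\begin{proof}
Suppose that $X$ has a complete metric and that a nonempty $S\subseteq X$ has no isolated point. Then $\cl S$ is a nonempty countable complete metric space with no isolated point, contrary to Baire's theorem.

Conversely, suppose that $X$ is scattered, and let $Y$ be its completion in some compatible metric. Let $O$ be the union of all open $V\subseteq Y$ for which $V\setminus X$ is $F_\sigma$ in $Y$. Since $Y$ is separable, countably many of them cover $O$, so $O\setminus X$ is $F_\sigma$. If $X\not\subseteq O$, choose $x$ and an open $V$ with $V\cap(X\setminus O)=\{x\}$. Then
\[V\setminus X=\big(V\cap(O\setminus X)\big)\cup\big((V\setminus\{x\})\setminus O\big)\]
is $F_\sigma$, so $x\in O$, a contradiction. Thus $X=O\setminus(O\setminus X)$ is $G_\delta$ in $Y$.
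\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polish}]
Being scattered is the $\Pi^1_1$ condition that every nonempty $S\subseteq\omega$ meets some $U_i$ in exactly one point. With Lemma~\ref{lem:scattered}, this gives the upper bound.

Let $B$ be $\Pi^1_1$. By Kleene's normal form theorem \cite[Chapter 16]{R67}, there are uniformly decidable trees $P_e\subseteq\omega^{<\omega}$ such that $e\in B$ if and only if $P_e$ has no infinite branch. Let $X_e$ be the weighted graph whose vertices are the pairs $(\sigma,\tau)$ with $|\sigma|=|\tau|$, and whose edges are
\[(\sigma,\tau)\xrightarrow{\ r\ }(\sigma\cat i,\ \tau\cat r)\qquad\text{for $r\in\omega$ and $\sigma\cat i\in P_e$}.\]
At most one edge enters each vertex, so $X_e$ is $T_1$. Tracing these edges backwards from $y$ decides whether $y\in N_r(x)$. So we can compute an index of $X_e$ from $e$.

Each $N_r(x)$ is closed. Indeed, given $z\notin N_r(x)$, choose $s$ with $x\notin N_s(z)$. If $y\in N_r(x)\cap N_s(z)$, then one of the paths from $x$ and from $z$ to $y$ would be a final segment of the other. That would give $z\in N_r(x)$ or $x\in N_s(z)$, so $N_s(z)$ misses $N_r(x)$. Hence $X_e$ is always $T_3$, and so metrizable.

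If $P_e$ has an infinite branch $f$, then the vertices $(\sigma,\tau)$ with $\sigma\subset f$ form a subspace with no isolated point, since each has edges of every finite weight to others. Conversely, suppose that a nonempty $S\subseteq X_e$ has no isolated point. Then from each $x\in S$ there is a path to another point of $S$. Concatenating such paths gives an infinite path, whose first coordinates determine an infinite branch of $P_e$. So $X_e$ is scattered if and only if $e\in B$, and Lemma~\ref{lem:scattered} finishes the proof.
\end{proof}

\end{document}
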